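\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Reset}{\mathsf{Reset}}
\newcommand{\Adv}{\mathsf{Advance}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Zero--One Law for Adaptively Robust\\ Resettable and ReLU Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sketches for statistics $\sum_x f(v_x)$ when values can be increased and reset to
zero (the \emph{resettable} model), or also decreased with clipping at zero (the
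\emph{ReLU} model). Error is measured against the largest value of the statistic so far.
Cohen, Gribelyuk, Nelson and Stemmer gave adaptively robust resettable sketches of
polylogarithmic size for cardinality, sum and Bernstein statistics. They left open the
ReLU model and super-linear statistics.

We settle both questions by characterizing the nondecreasing $f$ that have sketches of
polylogarithmic size. One explicit condition on $f$ is necessary for non-adaptive
resettable streams and sufficient for adaptive ReLU streams. Every concave $f$ satisfies
it. The $p$-th moment with $p>1$ does not, and its resettable space complexity on $n$ keys
is $\tilde\Theta(n^{1-1/p})$. We also shrink the known sketches. On resettable streams of
length $T$, all concave statistics can be tracked robustly with
$O(\eps^{-2}(\log^2T+\log(1/\delta)))$ words. This is within $O(\log T)$ of optimal, and
it is optimal when the failure probability $\delta$ is at most $2^{-\log^2T}$.
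\end{abstract}

\section{Introduction}

A sketch is a small summary of a table of key--value pairs, kept up to date as the values
change. Systems that monitor resource usage or honor erasure requests must apply deletions
to the summary without knowing the current value of the key. We consider keys $x\in[n]$
with values $v_x\in\{0,\dots,V\}$, initially zero, and a stream of at most $T$ operations,
where $n,T,V\ge2$. There are two kinds of operation:
\begin{itemize}
\item $\Add(x,\Delta)$, for an integer $|\Delta|\le V$, sets
$v_x\gets\max\{0,v_x+\Delta\}$.
\item $\Reset(P)$ sets $v_x\gets0$ for every key that satisfies the predicate $P$.
\end{itemize}
We call such a stream a \emph{ReLU stream} \cite{GLH,CCD}. It is \emph{resettable}
\cite{PCVM,CGNS} if every $\Delta$ is positive. Our sketches handle arbitrary predicates,
and our lower bounds reset one key at a time.

\paragraph{Statistics and prefix-max accuracy.}
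Throughout, $f$ is nondecreasing and $f(0)=0<f(1)$. We write $F_t=\sum_xf(v_x(t))$ for the
statistic after $t$ operations. Relative error needs linear space \cite{PCVM}, so we
follow \cite{CGNS} and ask for the \emph{prefix-max} guarantee: with probability at least
$1-\delta$,
\begin{equation}\label{eq:pm}
|\hat F_t-F_t|\le\eps F^*_t\quad\text{for all }t,
\qquad\text{where }F_t^*=\max_{t'\le t}F_{t'}.
\end{equation}
The size of a sketch is the number of bits it keeps between operations, including any
random bits it reuses. A \emph{word} is $O(\log(nTV))$ bits. While processing an
operation, a sketch may evaluate $f$, compute with reals and draw from standard
distributions. All our sketches report $0$ until the first $\Add$ with $\Delta>0$.

\subsection{The Adaptive Streaming Model}

A sketch is \emph{robust} if \eqref{eq:pm} holds when an adversary chooses each operation
after seeing all earlier estimates. By fixing its coins we may take the adversary to be
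deterministic. Cohen, Gribelyuk, Nelson and Stemmer \cite{CGNS} constructed robust
resettable sketches of size $\poly(1/\eps,\log(T/\delta))$ for cardinality, sum and
Bernstein functions. They asked whether this is possible for super-linear statistics such
as $\ell_2$, and whether it is possible on ReLU streams, even for the sum. Both are cases
of one question.

\begin{question}\label{q}
Which nondecreasing $f$ have robust sketches of polylogarithmic size, in each of the two
models, and how small can the sketches be?
\end{question}

\subsection{Main Contribution}

The answer depends on a single parameter. For $\eps\in(0,1)$ let
\begin{equation}\label{eq:kappa}
\kappa_f(\eps)=\max\Bigl\{\frac{y\,f(v)}{\Delta\,f(y)}\;:\;
1\le y\le\Delta\le v\le V,\quad f(v-\Delta)<(1-\eps)f(v)\Bigr\}.
\end{equation}
It is large when $\Delta$ units of value matter to a key of value $v$, yet contribute very
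little to the statistic when spread over keys of value $y$.

\begin{theorem}[Informal]\label{thm:informal}\leavevmode
\begin{enumerate}
\item Every nondecreasing $f$ has a robust ReLU sketch of
$\poly(\kappa_f(\eps/2),1/\eps,\log(nTV/\delta))$ bits. For large $n$ and $T$,
$\Omega(\kappa_f(4\eps))$ bits are needed even on non-adaptive resettable streams.
\item Every concave $f$ has a robust resettable sketch of
$O(\eps^{-2}(\log^2T+\log(1/\delta)))$ words, and so does the sum on ReLU streams. When
$n$, $T$ and $V$ are polynomially related, $\Omega(\eps^{-2}\log(T/\delta))$ words are
needed.
\item For $f(v)=v^p$ with $p>1$ and small constant $\eps$, the resettable space
complexity is $\tilde\Theta(n^{1-1/p})$, with or without adaptivity.
\end{enumerate}
\end{theorem}

If $f$ is concave then $\kappa_f(\eps)\le1/\eps$, because
$\eps f(v)<f(v)-f(v-\Delta)\le f(\Delta)\le\Delta f(y)/y$. So part 1 extends the main
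theorem of \cite{CGNS} to ReLU streams. It also covers functions that are not concave,
such as $v\log(1+v)$ and every step function with $f(V)=O(f(1))$.

Part 2 improves each of the three space bounds in \cite{CGNS}. These are
$O(\eps^{-2}\log^{3/2}T\log(T/\delta))$ stored keys for cardinality,
$O(\eps^{-2}\log^{11/2}T\log^2(1/\delta))$ bits for the sum, and
$\eps^{-5}\operatorname{polylog}(T/\delta)$ for general Bernstein
functions.\footnote{The Bernstein sketch of \cite{CGNS} allows real increments in
$[\Delta_{\min},\poly(T)\Delta_{\min}]$. Rounding them up to multiples of
$\eps\Delta_{\min}$ changes a concave statistic by a factor of at most $1+\eps$, and gives
an integer stream with $V=\poly(T)/\eps$.}

\subsection{Review of Prior Work}

Non-robust sampling sketches for the ReLU sum appear in \cite{GLH,CCD}. Pavan et al.\
\cite{PCVM} and Lin et al.\ \cite{LNSW} study moments under resets. The sketches of
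\cite{LNSW} have polylogarithmic size for all $p\le2$, under the promise that the moment
is comparable to what it would have been without any resets. Part 3 shows that for $p>1$
this benchmark cannot be replaced by the prefix maximum. Lin et al.\ also prove a lower
bound of $\Omega(\eps^{-2}\log n)$ bits. We use their type of hard instance and gain a
factor $\log(T/\delta)$.

For turnstile streams, Gribelyuk et al.\ \cite{G1} introduced the
estimator--corrector--learner framework and obtained a robust sketch of polylogarithmic
size for the second moment. It was extended to $p\in[0,2]$ and to Bernstein functions
through implicit Hilbert embeddings \cite{G2}, and its dependence on $\eps$ was made
nearly optimal for $p=2$ \cite{G3}. These algorithms write the current vector as the sum
of a prefix and a suffix of the stream. Resets and clipping break that identity.

Zero--one laws for non-adaptive streams without resets are due to Braverman and Ostrovsky
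\cite{BO} and Braverman et al.\ \cite{BCWY}. The parameter \eqref{eq:kappa} combines
analogues of the slow-jumping and predictability conditions of \cite{BCWY}. The critical
growth rate is quadratic there and linear here.

\subsection{Overview and Road Map}

Section~\ref{sec:concave} (analysis in Appendix~\ref{app:concave}) treats concave $f$. We
keep the idea of \cite{CGNS} of hiding a sample size behind the binary tree mechanism
\cite{DNPR,CSS}. We apply it to a single Poisson sample, weighted as in the sampling
estimator of \cite{AMS}, and we condition the noise on being small. Like \cite{JLN}, the
analysis works with the posterior distribution of the sample.

Section~\ref{sec:relu} (analysis in Appendix~\ref{app:relu}) treats ReLU streams. It uses
learners in an implicit Hilbert space, following \cite{G1,G2}, and compares neighboring
levels, as does the adaptive data analysis mechanism of \cite{G3}. The new step is
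Lemma~\ref{lem:transfer}. It shows that the effect of an unseen prefix, under clipping and
resets, is close to a linear function of suitable features of the suffix, with
coefficients that move slowly.

Section~\ref{sec:lower} (proofs in Appendix~\ref{app:lower}) gives the lower bounds and
their consequences. Appendix~\ref{app:scale} converts additive error into prefix-max
error.

\section{Robust Resettable Sketch for Concave Statistics}\label{sec:concave}

\begin{theorem}[Concave statistics]\label{thm:concave}
Let $\eps,\delta\in(0,1)$. Every concave $f$ has a robust resettable sketch of
$O(\eps^{-2}(\log^2T+\log(1/\delta)))$ words. For $f(v)=v$ the same bound holds on ReLU
streams. In both cases $T$ need only bound the number of $\Add$ operations.
\end{theorem}

\paragraph{Stacks of units.}
View the value $v_x$ as a stack of $v_x$ \emph{units}. An $\Add$ pushes or pops units, and
a reset empties the stack. The \emph{depth} of a unit is its position from the top,
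starting at $1$. Let $d_e=f(e)-f(e-1)$. If a unit of depth $e$ carries $\Poi(\rho d_e)$
sample points, the expected sample size is $\rho F_t$. In both cases of the theorem, the
weight $d_e$ of a given unit never increases. We can therefore maintain the sample by
discarding points.

\paragraph{Bounded tree noise.}
Set
\[
\eta=\eps/20,\qquad h=\lfloor\log_2T\rfloor+1,\qquad \alpha=6h^2/\eta,\qquad
k=\bigl\lceil16\eta^{-2}(h^2+\ln(8T/\delta))\bigr\rceil .
\]
Let $\pi(j)$ be $j$ with its lowest binary $1$ cleared. This is the parent map of a tree
on $\{0,\dots,T\}$. The \emph{ideal noise} is $N_0=0$ and $N_j=N_{\pi(j)}+Z_j$, where the
$Z_j$ are independent integers with $\Pr[Z_j=z]\propto e^{-\eta|z|/h}$. The sketch uses
the ideal noise conditioned on
\[
\mathcal E=\{|N_j|\le\alpha\text{ for all }j\le T\}.
\]

\begin{mdframed}
\textbf{Algorithm 1.} Start with $\rho=k/f(1)$, an empty sample $S$, and $j=Y=0$.

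On $\Add(x,\Delta)$, with $\Delta^+=\max\{\Delta,0\}$:
\begin{enumerate}
\item If $Y>4k$, halve $\rho$. Then halve $\rho$ as long as $\rho f(\Delta^+)>k$. At each
halving, keep each point independently with probability $1/2$.
\item Add $\Delta$ to the depth $e$ of each point of key $x$. Discard the point if now
$e\le0$ or its label exceeds $d_e$.
\item For $e=1,\dots,\Delta^+$, create $\Poi(\rho d_e)$ points with key $x$, depth $e$ and
independent uniform labels in $(0,d_e]$.
\item Increment $j$ and draw $N_j$.
\end{enumerate}
On $\Reset(P)$, discard the points whose keys satisfy $P$.

After every operation, set $Y=|S|+N_j$ and report $Y/\rho$. Abort if $|S|$ ever exceeds
$7k$.
\end{mdframed}

\section{Robust ReLU Sketch for Monotone Statistics}\label{sec:relu}

\begin{theorem}[Monotone statistics]\label{thm:relu}
Let $\eps,\delta\in(0,1)$. Every nondecreasing $f$ has a robust ReLU sketch of
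$\poly(\kappa_f(\eps/2),1/\eps,\log(nTV/\delta))$ bits. The polynomial does not depend on
$f$.
\end{theorem}

Algorithm 1 does not apply here, even to cardinality, because a decrement can restore
weight to a unit whose points were discarded. After smoothing and rescaling $f$
(Appendix~\ref{app:wrap}), the theorem reduces to the following statement.

\begin{proposition}\label{prop:core}
Suppose that $g(0)=0<g(1)$, that $g$ is nondecreasing, that $g(\Delta)/\Delta$ is
nonincreasing, and that $f(v+\Delta)-f(v)\le g(\Delta)$ whenever $0\le v\le v+\Delta\le V$.
There is a ReLU sketch of $\poly(1/\eps,\log(nTV/\delta))$ bits with the following
guarantee. Against any adversary that always keeps $\sum_xg(v_x)\le1$, with probability at
least $1-\delta$ we have $|\hat F_t-F_t|\le\eps$ for all $t$.
\end{proposition}

We now describe this sketch. Let $D$ be the largest power of two not exceeding $V$, and
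set
\begin{gather*}
H=\lfloor\log_2T\rfloor+2,\qquad \eta=\frac{\eps}{7H},\qquad \lambda=\log_2D+2,\qquad
R_i=i\bigl(\sqrt{2\lambda/\eta}+4\bigr),\qquad R=R_H,\\
\Lambda=R\sqrt{(H+1)\lambda},\qquad \gamma=\frac{\eta}{2\Lambda^2},\qquad
K=\bigl\lceil161(R\Lambda/\eta)^4\bigr\rceil,\qquad B=K+2.
\end{gather*}

\paragraph{Suffixes of the stream.}
Let $u_x(t)$ be the sum of all updates to $x$ up to time $t$, without clipping, where a
reset counts as $-V$. For an \emph{origin} $s\le t$ define
\[
\ell^s_x(t)=\min_{s\le t'\le t}u_x(t'),\qquad
I^s_x(t)=\bigl(\ell^s_x(t),u_x(t)\bigr],\qquad v_x^s(t)=|I_x^s(t)|.
\]
All intervals are intervals of integers. The length $v^s_x(t)$ is the value that $x$ would
have if the stream had begun just after time $s$. In particular $v_x^s\le v_x^0=v_x$.

\paragraph{Features.}
For a finitely supported $y:\mathbb Z\to\mathbb R$, let
$\nabla_\Delta y=\frac12(y-y(\cdot+\Delta))$ for $\Delta<D$, and let $\nabla_Dy=y$. Define
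\[
\Phi(y)=\Bigl(\sqrt{g(\Delta)/\Delta}\;\nabla_\Delta y\Bigr)_{\Delta=1,2,4,\dots,D}.
\]
This is a vector in a direct sum of copies of $\ell_2(\mathbb Z)$. The map $\Phi$ is
linear and commutes with translations. We write $\Phi(I)$ for $\Phi(\mathbf 1_I)$.

\paragraph{Levels.}
The sketch has levels $i=0,\dots,H$. Level $i$ has an origin $s_i$ and a vector
$\theta_i$. Its feature vector and its \emph{guess} at time $t$ are
\begin{gather*}
a^i(t)=\bigl(\Lambda,(a^i_x(t))_{x\in[n]}\bigr),\qquad
a^i_x(t)=\Bigl(\sqrt i\,\Phi\bigl(I_x^{s_i}(t)\bigr),\
\Phi\bigl((0,v_x^{s_i}(t)]\bigr)\Bigr),\\
G_i(t)=\sum_xf\bigl(v_x^{s_i}(t)\bigr)+\ip{\theta_i}{a^i(t)} .
\end{gather*}
Level $0$ has $s_0=0$ and $\theta_0=0$, so $G_0(t)=F_t$. Each further level sees a shorter
suffix and learns to imitate the level before it. The origin of level $H$ is the current
time, so $G_H$ is just $\Lambda$ times the first coordinate of $\theta_H$.

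The vector $\theta_i$ is a combination of the vectors $a^i(t')$ for at most $K$
\emph{marked} times $t'$. We store only the sequence of steps that produced it. To
estimate $G_i(t)$ and $\|\theta_i\|$ we use a \emph{probe}, a non-robust sketch of the
suffix (Lemma~\ref{lem:probe}). Each level runs $B$ independent probes from its origin and
consults only the one numbered $j_i$.

\begin{mdframed}
\textbf{Algorithm 2.} To \emph{restart} level $i$, set $s_i$ to the current time, set
$\theta_i=0$ and $j_i=0$, and replace its probes by new ones numbered $0,\dots,B-1$.
Restart all levels at time $0$.

$\Adv(i)$: if $j_i=B-1$, call $\Adv(i-1)$; this is a \emph{carry}. Otherwise increment
$j_i$ and restart levels $i+1,\dots,H$.

At time $t$, feed the operation to all probes, call $\Adv(H-1)$, and repeat the following
\emph{round}.
\begin{enumerate}
\item Obtain an estimate $\hat G_i$ of each $G_i(t)$. If $|\hat G_{i-1}-\hat G_i|\le5\eta$
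for all $i\ge1$, report $G_H(t)$ and wait for the next operation.
\item Otherwise \emph{correct} the least level $i$ that fails this test. Mark time $t$ in
its probes and set $\theta_i\gets\theta_i+\sigma\gamma a^i(t)$, where
$\sigma=\operatorname{sign}(\hat G_{i-1}-\hat G_i)$. If the estimate of $\|\theta_i\|$ now
exceeds $R_i-1$, \emph{shrink}: $\theta_i\gets(1-1/R_i)\theta_i$.
\item Abort if this was the $K$-th correction of level $i$ since its last restart.
Otherwise call $\Adv(i)$.
\end{enumerate}
\end{mdframed}

\section{Lower Bounds and Super-linear Statistics}\label{sec:lower}

Both lower bounds hold for non-adaptive resettable streams. The first uses resets to
repeat a set-disjointness instance many times. The common key grows, while the prefix
maximum stays small.

\begin{theorem}[Dependence on $f$]\label{thm:lbf}
For $\eps<1/4$ and $\delta\le1/3$, a sketch satisfying \eqref{eq:pm} needs
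$\Omega(\min\{\kappa_f(4\eps),\,n/V,\,T/V^2\})$ bits.
\end{theorem}

\begin{corollary}[Zero--one law]\label{cor:law}
Let $f$ be nondecreasing on the nonnegative integers, with $f(0)=0<f(1)$. The following
are equivalent.
\begin{enumerate}
\item[(i)] $f$ has non-adaptive resettable sketches of $\poly(1/\eps,\log(nTV))$ bits for
$\delta=1/3$.
\item[(ii)] $\kappa_f(\eps)\le\poly(1/\eps,\log V)$.
\item[(iii)] $f$ has robust ReLU sketches of $\poly(1/\eps,\log(nTV/\delta))$ bits.
\end{enumerate}
\end{corollary}

\begin{theorem}[Super-linear moments]\label{thm:moments}
Fix $p>1$ and let $f(v)=v^p$. If $\eps<1/4$, $\delta\le1/3$, $V\ge n^{1/p}$ and
$T\ge5n^{1+1/p}$, then $\Omega(n^{1-1/p})$ bits are needed on non-adaptive resettable
streams. For all parameters there is a robust resettable sketch of
$n^{1-1/p}\eps^{-2}\operatorname{polylog}(nTV/\delta)$ bits.
\end{theorem}

\begin{theorem}[Dependence on accuracy and confidence]\label{thm:lbeps}
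Let $\eps\le1/24$, $\delta\le1/3$ and $\eps^{-2}\ln(T/\delta)\le\min\{n,T\}^{1/4}$. For
every $f$, a sketch satisfying \eqref{eq:pm} needs
$\Omega(\eps^{-2}\log(T/\delta)\log\min\{n,T\})$ bits.
\end{theorem}

\section{Conclusion}

For nondecreasing $f$, neither adaptivity nor clipped decrements change which statistics
have sketches of polylogarithmic size. This answers the first half of Question~\ref{q}.
Two gaps remain in the second half. For constant $\delta$,
Theorems~\ref{thm:concave} and~\ref{thm:lbeps} differ by a factor $\log T$, and we do not
know which is tight. The tree mechanism is optimal for private continual counting
\cite{BDL,HL}, so a better general-purpose counter will not close this gap. Also, the
polynomial in Theorem~\ref{thm:relu} has high degree, and we have not tried to reduce it.

\begin{thebibliography}{99}\small
\bibitem{AMS} N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the
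frequency moments. \emph{JCSS}, 1999.
\bibitem{AKO} A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision
sampling. \emph{FOCS}, 2011.
\bibitem{BDL} K. Bairaktari, M. E. Dahl, K. G. Larsen. The binary tree mechanism is optimal
for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{BR} M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. \emph{FOCS},
1994.
\bibitem{BJWY} O. Ben-Eliezer, R. Jayaram, D. P. Woodruff, E. Yogev. A framework for
adversarially robust streaming algorithms. \emph{JACM}, 2022.
\bibitem{BCWY} V. Braverman, S. R. Chestnut, D. P. Woodruff, L. F. Yang. Streaming space
complexity of nearly all functions of one variable on frequency vectors. \emph{PODS}, 2016.
\bibitem{BO} V. Braverman, R. Ostrovsky. Zero-one frequency laws. \emph{STOC}, 2010.
\bibitem{CSS} T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics.
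\emph{ACM TISSEC}, 2011.
\bibitem{CCD} E. Cohen, G. Cormode, N. Duffield. Don't let the negatives bring you down:
sampling from streams of signed updates. \emph{SIGMETRICS}, 2012.
\bibitem{CGNS} E. Cohen, E. Gribelyuk, J. Nelson, U. Stemmer. Adaptively robust resettable
streaming. arXiv:2601.21989, 2026.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. N. Rothblum. Differential privacy under
continual observation. \emph{STOC}, 2010.
\bibitem{GLH} R. Gemulla, W. Lehner, P. J. Haas. Maintaining Bernoulli samples over
evolving multisets. \emph{PODS}, 2007.
\bibitem{G1} E. Gribelyuk, H. Lin, D. P. Woodruff, H. Yu, S. Zhou. Adversarial robustness
on insertion-deletion streams. \emph{STOC}, 2026. arXiv:2602.20854.
\bibitem{G2} E. Gribelyuk, H. Lin, D. P. Woodruff, H. Yu, S. Zhou. Adversarial robustness
for small frequency moments and a weak equivalence theorem for turnstile streams.
arXiv:2607.06312, 2026.
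\bibitem{G3} E. Gribelyuk, H. Lin, X. Lyu, M. Majid, D. P. Woodruff, H. Yu, S. Zhou.
Adaptive data analysis and adversarial robustness on insertion-deletion streams.
arXiv:2611.08699, 2026.
\bibitem{HL} C. Harrison, E. Leeman. Tight lower bounds for differentially private
continual counting. arXiv:2609.17650, 2026.
\bibitem{JLN} C. Jung, K. Ligett, S. Neel, A. Roth, S. Sharifi-Malvajerdi, M. Shenfeld. A
new analysis of differential privacy's generalization guarantees. \emph{ITCS}, 2020.
\bibitem{LNSW} H. Lin, H.-A. Nguyen, W. Swartworth, D. P. Woodruff. Unbiased insights:
optimal streaming algorithms for $\ell_p$ sampling, the forget model, and beyond.
arXiv:2508.07067, 2025.
\bibitem{MV} J. Matou\v sek, J. Vondr\'ak. \emph{The Probabilistic Method}. Lecture notes,
Charles University, 2008.
\bibitem{PCVM} A. Pavan, S. Chakraborty, N. V. Vinodchandran, K. S. Meel. On the
feasibility of forgetting in data streams. \emph{PODS}, 2024.
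\bibitem{Raz} A. A. Razborov. On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 1992.
\end{thebibliography}

\appendix

\section{Analysis of the Sketch for Concave Statistics}\label{app:concave}

We analyze Algorithm 1 without its abort rule, and then show that the rule is not
triggered on the success event. Name the units pushed by the $j$-th $\Add$ by
$(j,1),\dots,(j,\Delta)$. Let $\Pi$ be a Poisson process of unit intensity on
$([T]\times[V])\times(0,d_1]\times(0,k/f(1)]$, independent of the noise. Define
\[
C_t=\{(u,y,z):\ \text{unit $u$ is on a stack at time $t$},\
y\le d_{\operatorname{depth}_t(u)},\ z\le\rho_t\}.
\]
A point can enter $C_t$ only when its unit is pushed. We may therefore realize the sample
as $S_t=\Pi\cap C_t$, with the coordinate $z$ revealed by the coins used at halvings. The
set $C_t$ is determined by $Y_1,\dots,Y_{t-1}$ and has measure $m_t=\rho_tF_t$. The error
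splits as
\[
|Y_t-m_t|\le\underbrace{\bigl|Y_t-|S_t|\bigr|}_{\text{(I)}}
+\underbrace{\bigl||S_t|-m_t\bigr|}_{\text{(II)}} .
\]

\subsection{Term (I): Noise}

\begin{lemma}\label{lem:noise}
We have $\Pr[\mathcal E]\ge1/2$. The conditioned noise can be generated online while
storing $O(h)$ integers of absolute value at most $\alpha$.
\end{lemma}
\begin{proof}
Put $q=e^{-\eta/(2h)}$. Summing geometric series gives
$\mathbb E\,e^{\eta Z_j/(2h)}=(1+q)^2/(1+q+q^2)\le4/3$. Each $N_j$ is a sum of at most $h$
of the $Z$'s, so $\Pr[|N_j|>\alpha]\le2(4/3)^he^{-3h}$. A union bound over $T<2^h$ indices
gives the first claim.

The descendants of $j$ have larger indices than $j$. Given $\mathcal E$ and
$N_0,\dots,N_{j-1}$, the noise on the subtree of $j$ is therefore ideal noise started from
$N_{\pi(j)}$ and conditioned to stay in $[-\alpha,\alpha]$. To draw $N_j$, simulate that
subtree depth first with fresh coins, start over whenever a value leaves the range, and
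keep only the value at $j$. Between operations we store the values at $j$ and its
ancestors, which include $\pi(j+1)$.
\end{proof}

\subsection{Term (II): Robust Sampling}

\begin{lemma}[Posterior of the sample]\label{lem:post}
Use the ideal noise, and fix a transcript $(Y_1,\dots,Y_t)$ of positive probability. Let
$W$ be a region of measure $m$. Suppose that for each $\omega\in W$ the set
$\{s\le t:\omega\in C_s\}$ is empty or has the form $[s_0,t]$, where operation $s_0$ is an
$\Add$. Then, given the transcript, $|\Pi\cap W|$ lies stochastically between
$\Poi(e^{-\eta}m)$ and $\Poi(e^\eta m)$.
\end{lemma}
\begin{proof}
Assume $m>0$. The transcript fixes each $C_s$ and the number $j(s)$ of $\Add$ operations
up to time $s$. It occurs exactly when $N_{j(s)}=Y_s-|\Pi\cap C_s|$ for all $s\le t$. Let
$L(\Pi)$ be the probability of this event over the noise.

Adding a point of $W$ to $\Pi$ either changes none of these equations, or lowers the
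required $N_j$ by one for all $j\ge j_0$, where $j_0=j(s_0)\ge1$. Subtracting one from
every $Z_j$ with $\pi(j)<j_0\le j$ has exactly this effect on the noise. The intervals
$(\pi(j),j]$ are distinct and dyadic, so at most $h$ of them contain $j_0$. Hence adding
the point changes $L$ by a factor in $[e^{-\eta},e^\eta]$.

Let $q_i$ be the conditional probability that $|\Pi\cap W|=i$. It is proportional to
$(m^i/i!)\,\mathbb E L(\Pi_i)$, where $\Pi_i$ consists of $\Pi\setminus W$ and $i$
independent uniform points of $W$. Thus
$e^{-\eta}m\le(i+1)q_{i+1}/q_i\le e^\eta m$. The likelihood ratio of $(q_i)$ to
$\Poi(e^\eta m)$ is therefore nonincreasing, and its likelihood ratio to
$\Poi(e^{-\eta}m)$ is nondecreasing. Both stochastic inequalities follow.
\end{proof}

\subsection{Wrapping Up the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Call time $t$ \emph{bad} if $m_t\le6k$ and $\bigl||S_t|-m_t\bigr|>8\eta k$. First use the
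ideal noise. Lemma~\ref{lem:post} applies to $W=C_t$. If $m_t\le6k$, both Poisson means
are within $7\eta k$ of $m_t$. Each tail of $\Poi(\mu)$ at distance $a$ from the mean has
probability at most $\exp(-a^2/(2(\mu+a)))$. Taking $a=\eta k$, time $t$ is bad with
probability at most $2e^{-\eta^2k/16}$, given any transcript up to $t$.

A reset that affects only keys of value zero changes nothing. There are at most $2T$ other
operations, since each remaining reset erases a key that some $\Add$ made positive. For
each $i\le2T$, apply the bound to the transcripts that end at the $i$-th such operation.
Some time is bad with probability at most $4Te^{-\eta^2k/16}\le\delta/2$. Conditioning on
$\mathcal E$ at most doubles this probability.

Now suppose that no time is bad. Since $\alpha\le\eta k$,
\begin{equation}\label{eq:good}
m_t\le6k\quad\Longrightarrow\quad|Y_t-m_t|\le9\eta k\le k\ \text{ and }\ |S_t|\le7k .
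\end{equation}

\emph{The rate is never too high.} We show $m_t\le6k$ by induction. Resets do not increase
$m_t$. An $\Add$ increases $F$ by at most $f(\Delta^+)$, and $\rho_tf(\Delta^+)\le k$. If
$Y_{t-1}\le4k$, then $m_{t-1}\le5k$ and so $m_t\le6k$. Otherwise the rate is halved and
$m_t\le3k+k$.

\emph{The rate is never too low.} We claim that $\rho_tF_t^*\ge k/2$ whenever $F^*_t>0$.
Before any halving this follows from $F_t^*\ge f(1)$. A halving caused by $Y_{t-1}>4k$ has
$m_{t-1}\ge3k$, so it leaves $\rho F_{t-1}\ge3k/2$. Any other halving leaves
$\rho f(\Delta^+)>k/2$, and $f(\Delta^+)\le F_t$. This proves the claim. By
\eqref{eq:good}, the error is at most $9\eta k/\rho_t\le18\eta F_t^*\le\eps F_t^*$.

\emph{Space.} If $k\ge n$ we store all values exactly. Otherwise each noise value fits in
a word. There are at most $7k$ points. Each is stored as its key, its depth, and the
largest $e$ for which its label is at most $d_e$. The rate is stored as the number of
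halvings. The total is $O(k)$ words.
\end{proof}

\section{Analysis of the ReLU Sketch}\label{app:relu}

Until the proof of Theorem~\ref{thm:relu} we assume the hypotheses of
Proposition~\ref{prop:core}. They imply $f\le g$, and $\sum_xg(v_x^s(t))\le1$ for all
$s\le t$.

\subsection{Properties of the Features}

\begin{lemma}\label{lem:feat}\leavevmode
\begin{enumerate}
\item[(a)] $\|\Phi(I)\|^2\le\lambda g(|I|)$ for every interval $I$ with $|I|\le V$.
\item[(b)] If $I_1,I_2,\dots$ are disjoint intervals of length at most $z\le V$, then
$\sum_j\ip{\chi}{\Phi(I_j)}^2\le2\lambda g(z)\|\chi\|^2$ for every $\chi$.
\item[(c)] For every $c\ge0$ there is a vector $\omega_c$ with
$\|\omega_c\|^2\le\lambda c$ and $\ip{\omega_c}{\Phi((0,v])}=\min\{f(v),c\}$ for
$0\le v\le V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two monotonicity assumptions give
$\frac{g(\Delta)}{\Delta}\min\{|I|,\Delta\}\le g(|I|)$. For $\Delta<D$ we have
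$\|\nabla_\Delta\mathbf 1_I\|^2=\frac12\min\{|I|,\Delta\}$. For $\Delta=D$ we have
$\|\mathbf 1_I\|^2\le2\min\{|I|,D\}$. Sum over $\Delta$.

(b) Each coordinate of $\Phi(y)$ depends on at most two entries of $y$, so it lies in the
support of at most two of the $\Phi(I_j)$. Apply Cauchy--Schwarz on each support and use
(a).

(c) Let $A_\Delta y(j)=\frac1\Delta\sum_{e=0}^{\Delta-1}y(j+e)$. For $\Delta<D$ we have
$A_\Delta-A_{2\Delta}=A_\Delta\nabla_\Delta$, so telescoping gives
$y=\sum_\Delta A_\Delta\nabla_\Delta y$. Put $w(j)=\min\{f(j),c\}-\min\{f(j-1),c\}$ for
$1\le j\le V$, and $w(j)=0$ otherwise. Define
$\omega_c=(\sqrt{\Delta/g(\Delta)}\,A_\Delta^*w)_\Delta$. Then
$\ip{\omega_c}{\Phi(y)}=\ip wy$, which gives the identity. The sequence $w$ is
nonnegative, its total is at most $c$, and any $\Delta$ consecutive entries sum to at most
$g(\Delta)$. Hence
$\|A^*_\Delta w\|_2^2\le\|A^*_\Delta w\|_\infty\|A^*_\Delta w\|_1\le c\,g(\Delta)/\Delta$.
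Each of the at most $\lambda$ components of $\omega_c$ thus has squared norm at most $c$.
\end{proof}

\subsection{Transfer Between Levels}

The next lemma provides a target for each learner. The norm bound grows only additively
from one level to the next, which is what allows logarithmically many levels.

\begin{lemma}[Transfer]\label{lem:transfer}
Fix a stream, a level $i<H$, origins $s=s_i\le s'=s_{i+1}$, and $\theta_i$ with
$\|\theta_i\|\le R_i$. There are vectors $\theta^*(t)$, for $t\ge s'$, such that:
\begin{enumerate}
\item[(a)] $\bigl|G_i(t)-\sum_xf(v_x^{s'}(t))-\ip{\theta^*(t)}{a^{i+1}(t)}\bigr|\le\eta$;
\item[(b)] $\|\theta^*(t)\|\le R_{i+1}-3$;
\item[(c)] $\sum_j\|\theta^*(t_{j+1})-\theta^*(t_j)\|^2\le4R^2+2$ for all
$s'\le t_1\le t_2\le\cdots$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_x=v_x^s(s')$ and $b_x=\ell_x^s(s')$, so that $\sum_xg(z_x)\le1$ and
$\ell^s_x(t)=\min\{b_x,\ell_x^{s'}(t)\}$. Let $J_x(t)=(b_x,\ell_x^{s'}(t)]$. This interval
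has length at most $z_x$ and only shrinks with time, and $I_x^s(t)$ is the disjoint union
of $J_x(t)$ and $I_x^{s'}(t)$. Call $x$ \emph{pending} while $J_x(t)$ is nonempty. For a
pending key, $I^s_x(t)=(b_x,u_x(t)]$.

Write $\theta_i=(\theta_{\circ},(\psi_x,\psi'_x)_x)$, in the same coordinates as $a^i$.
Let $c_x=g(z_x)/\eta$, let $\omega^x=\omega_{c_x}$ be given by Lemma~\ref{lem:feat}(c),
and let $\mathsf S_x$ be translation by $b_x$, an isometry of the feature space. Put
$\chi_x=\sqrt i\,\psi_x+\mathsf S_x(\psi_x'+\omega^x)$ and define
\[
\theta^*_\circ(t)=\theta_\circ+\frac1\Lambda\sum_x\ip{\chi_x}{\Phi(J_x(t))},\qquad
\theta^*_x(t)=\begin{cases}
\bigl(\chi_x/\sqrt{i+1},\ -\omega^x\bigr)&\text{if $x$ is pending},\\[2pt]
\bigl(\sqrt{i/(i+1)}\,\psi_x,\ \psi'_x\bigr)&\text{otherwise}.
\end{cases}
\]

(a) The terms $\Lambda\theta_\circ$ cancel. A key that is not pending has
$I_x^s=I_x^{s'}$, so its terms cancel too. Let $x$ be pending, and put
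$\bar f=f-\min\{f,c_x\}$. Since $\Phi(I_x^s)=\mathsf S_x\Phi((0,v_x^s])$, the contribution
of $x$ to $G_i$ is
\[
\bar f(v_x^s)+\ip{\chi_x}{\Phi(I_x^s)}.
\]
Its contribution to $\sum_xf(v_x^{s'})+\ip{\theta^*}{a^{i+1}}$, including its term in
$\theta^*_\circ$, is
\[
\bar f(v_x^{s'})+\ip{\chi_x}{\Phi(I_x^{s'})}+\ip{\chi_x}{\Phi(J_x)}.
\]
By linearity of $\Phi$, the difference is $\bar f(v_x^s)-\bar f(v_x^{s'})$, which lies in
$[0,g(z_x)]$. It vanishes unless $f(v_x^s)>c_x$, and in that case
$g(z_x)<\eta g(v_x^s)$. The total is therefore at most $\eta\sum_xg(v_x^s)\le\eta$.

(b) Let $\nu_x=\|(\psi_x,\psi'_x)\|+\sqrt2\,\|\omega^x\|$. By Cauchy--Schwarz,
$\|\sqrt i\,\psi_x+\mathsf S_x\psi'_x\|\le\sqrt{i+1}\,\|(\psi_x,\psi'_x)\|$. Hence
$\|\theta_x^*(t)\|\le\nu_x$ in both cases, and $\|\chi_x\|\le\sqrt H\,\nu_x$. Since
$\sum_x\|\omega^x\|^2\le\lambda/\eta$, the triangle inequality gives
\[
\Bigl(\theta_\circ^2+\sum_x\nu_x^2\Bigr)^{1/2}\le R_i+\sqrt{2\lambda/\eta}=R_{i+1}-4\le R.
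\]
A further application of Cauchy--Schwarz gives
\begin{equation}\label{eq:offset}
\sum_x\sqrt{\lambda g(z_x)}\,\|\chi_x\|\le R\sqrt{H\lambda}\le\Lambda .
\end{equation}
By Lemma~\ref{lem:feat}(a) we get $|\theta^*_\circ(t)-\theta_\circ|\le1$, and (b) follows.

(c) Each $\theta_x^*$ changes at most once, so these coordinates contribute at most
$\sum_x(2\nu_x)^2\le4R^2$. For each $x$, the intervals $J_x(t_j)\setminus J_x(t_{j+1})$
are disjoint. Minkowski's inequality, Lemma~\ref{lem:feat}(b) and \eqref{eq:offset} give
\[
\Bigl(\sum_j|\theta^*_\circ(t_{j+1})-\theta^*_\circ(t_j)|^2\Bigr)^{1/2}
\le\frac1\Lambda\sum_x\sqrt{2\lambda g(z_x)}\,\|\chi_x\|\le\sqrt2 .\qedhere
\]
\end{proof}

\subsection{Probes for Non-adaptive Streams}

A probe combines the sample-and-hold counters of \cite{GLH,CCD} with precision sampling
\cite{AKO}. We use the following consequence of \cite[Lemma 2.3]{BR}. If $r\ge4$ is even
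and $X$ is a sum of $r$-wise independent variables in $[0,1]$ with $\mathbb EX=\mu$, then
\begin{equation}\label{eq:br}
\Pr\bigl[|X-\mu|\ge2\sqrt{r\mu}+2r\bigr]\le8\cdot2^{-r}.
\end{equation}

\begin{lemma}[Probe]\label{lem:probe}
Let $\xi,\beta\in(0,1)$ and $i\le H$. There is a sketch of
$\poly(K,1/\xi,\log(nTV/\beta))$ bits that starts at time $s=s_i$ and accepts up to $K$
marks. It estimates $\sum_xf(v^s_x(t))$ at the current time $t$, and
$\ip{a^i(t')}{a^i(t'')}$ whenever each of $t',t''$ is marked or current. For every fixed
stream and origin, with probability at least $1-\beta$, all these estimates have error at
most $\xi$, simultaneously for all choices of marks.
\end{lemma}
\begin{proof}
We drop the superscripts $s$ and $i$. Let $\xi_0=\xi/(CH\lambda)$, and let $r$ be the least
even integer above $C\log(nT/\beta)$, where $C$ is a large constant. Put
$\vartheta=\xi_0^2/r$ and $\zeta=\xi_0^2\vartheta$. Let $Q\in[n,2n)$ be a power of two.
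Draw $r$-wise independent values $U_x$, uniform on $\{1/Q,2/Q,\dots,1\}$, using a random
polynomial over $\mathbb F_Q$.

\emph{Counters.} Let $\tau_x$ be the least $\tau\le V$ with $g(\tau)>\zeta U_x$, or
$\infty$ if there is none. View values as stacks, as in Section~\ref{sec:concave}. Tag
each unit pushed on $x$ independently with probability $\min\{1,r/\tau_x\}$. Let
$\hat v_x$ be the depth of the deepest tagged unit on the stack, or $0$ if there is none.
The probe stores only the nonzero $\hat v_x$. This suffices, because a nonzero $\hat v_x$
follows the same update rule as $v_x$, and a zero one changes only when a new unit is
tagged.

If $v_x\ge\tau_x$, one of the bottom $\tau_x$ units is tagged except with probability
$e^{-r}$. So, except with probability $nTe^{-r}$,
\begin{equation}\label{eq:hold}
g(v_x-\hat v_x)\le\zeta U_x\qquad\text{for all keys and times.}
\end{equation}
Given $U_x$, the counter of $x$ is nonzero with probability at most
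$\min\{1,rv_x/\tau_x\}\le rg(v_x)/(\zeta U_x)$. Indeed, if $v_x\le\tau_x<\infty$ then
$v_x/\tau_x\le g(v_x)/g(\tau_x)$, and if $v_x>\tau_x$ then $g(v_x)>\zeta U_x$. The expected
number of nonzero counters is thus at most $m=r(1+\ln Q)/\zeta$. By \eqref{eq:br}, the
number never exceeds $5m$, except with probability $8T2^{-r}$. If it does, the probe fails
and answers $0$ from then on.

\emph{Marks.} At a marked time $t'$, save the nonzero counters, and from then on track
$u_x(t)-u_x(t')$ for the saved keys. Let
\[
\hat a_x=\Bigl(\sqrt i\,\Phi\bigl((u_x-\hat v_x,u_x]\bigr),\
\Phi\bigl((0,\hat v_x]\bigr)\Bigr).
\]
This vector is zero when $\hat v_x=0$. Since $\Phi$ commutes with translations, the stored
data determine $\|\hat a_x(t')\pm\hat a_x(t'')\|$ for every $x$. By
Lemma~\ref{lem:feat}(a) and \eqref{eq:hold}, we have $\|a_x\|^2\le(H+1)\lambda g(v_x)$ and
$\|a_x-\hat a_x\|^2\le(H+1)\lambda\zeta U_x$.

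\emph{Estimation.} By polarization, it suffices to estimate $\sum_xq_x$ to within
$O(\xi_0)$ for
\[
q_x=f(v_x(t))\qquad\text{and for}\qquad
q_x=\frac{\|a_x(t')\pm a_x(t'')\|^2}{4(H+1)\lambda}.
\]
In each case $\sum_xq_x\le1$. The same expression with $\hat v_x$ or $\hat a_x$ gives a
computable $\hat q_x$ with $|\sqrt{\hat q_x}-\sqrt{q_x}|\le\xi_0\sqrt{\vartheta U_x}$. We
return $E(\hat q)$, where
\[
E(q)=\sum_x\max\{q_x,\vartheta\}\,\mathbf 1\{q_x\ge\vartheta U_x\}.
\]
If $\hat q_x\ge\vartheta U_x$, then $\hat q_x\le(1-\xi_0)^{-2}q_x$. If
$q_x\ge\vartheta U_x$, then $\hat q_x\ge(1-\xi_0)^2q_x$. Each summand of $E$ is monotone,
so
\[
E\bigl((1-\xi_0)^2q\bigr)\le E(\hat q)\le E\bigl((1-\xi_0)^{-2}q\bigr).
\]
Let $q'$ be either of the two outer vectors. It is fixed by the stream and has sum at most
$4$. Entries $q'_x\ge\vartheta$ are counted exactly in $E(q')$. Every other entry
contributes $\vartheta$ times an indicator, with mean in $[q'_x-\vartheta/Q,\,q'_x]$. By
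\eqref{eq:br}, except with probability $8\cdot2^{-r}$,
\[
\Bigl|E(q')-\sum_xq'_x\Bigr|\le\vartheta+4\sqrt{r\vartheta}+2r\vartheta=O(\xi_0).
\]
Over all times and pairs of times there are $O(T^2)$ such vectors $q'$. A union bound
finishes the proof. The probe uses $O(Km)$ words.
\end{proof}

\subsection{Robustness of the Probes}

Let $\Gamma=B^{H+1}$. Algorithm 2 uses probes with
\[
\xi=\frac{\eta}{(K+1)^2},\qquad \beta=\frac{\delta}{(H+1)\Gamma(8\Gamma+1)^{K+1}}.
\]

\begin{lemma}\label{lem:carry}
In every execution, $\Adv(0)$ is never called and there are at most $\Gamma$ rounds.
\end{lemma}
\begin{proof}
Let $e_i$ count the calls so far to $\Adv(i)$ that were not made for a correction of level
$i$ itself. A carry out of level $i$ takes $B=K+2$ calls since its last restart, and it
causes a new restart. At most $K$ of these calls come from corrections of level $i$. So
there are at most $e_i/2$ carries out of level $i$. As $e_H=0$, we have $e_{H-1}\le T$,
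and $e_{i-1}\le e_i/2$ for $1\le i<H$. Hence $e_0\le T/2^{H-1}<1$. Finally,
$(j_0,\dots,j_H)$ increases lexicographically before each round.
\end{proof}

\begin{lemma}\label{lem:paths}
Against an adaptive adversary, with probability at least $1-\delta$, every estimate of a
$G_i$ has error at most $\eta$ and every estimate of a $\|\theta_i\|$ has error at most
$1$.
\end{lemma}
\begin{proof}
We use the computation-paths argument of \cite{BJWY}. Level $i$ is restarted exactly when
$(j_0,\dots,j_{i-1})$ changes. So each probe of level $i$ can be named by the value of
$(j_0,\dots,j_i)$ under which it is consulted. There are at most $(H+1)\Gamma$ names, and
we assign independent randomness to each in advance.

Fix one name, at level $i$, and fix the randomness of all the others. The named probe
affects the execution only while it is consulted, and only through the tests of levels $i$
and $i+1$ and the decision to shrink $\theta_i$. In this period level $i+1$ is not
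restarted, so it is corrected at most $K$ times. Level $i$ is corrected at most once.
Record each of these corrections by its round, its level, its sign, and whether it shrank.
There are at most $(8\Gamma+1)^{K+1}$ possible records.

Given the record, we can replay the execution without the probe. In a recorded round, we
make the recorded correction. In any other round in which the probe is consulted, we
ignore the tests of levels $i$ and $i+1$; this does not change the least failing level.
Each report is determined by the corrections of level $H$. The record therefore determines
the stream and the origin of the probe. Apply Lemma~\ref{lem:probe} to each record that
can occur, and take a union bound over records and names. With probability at least
$1-\delta$, all answers of all probes have error at most $\xi$.

Each $\theta_i$ is a combination of at most $K$ marked feature vectors, with coefficients
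of absolute value at most $\gamma\le1$. So $G_i$ is estimated to within
$(K+1)\xi\le\eta$, and $\|\theta_i\|^2$ to within $K^2\xi\le1$. The square root of the
positive part of the latter estimate is within $1$ of $\|\theta_i\|$.
\end{proof}

\subsection{Bounding the Number of Corrections}

\begin{lemma}\label{lem:mistakes}
On the event of Lemma~\ref{lem:paths}, Algorithm 2 does not abort.
\end{lemma}
\begin{proof}
We first check by induction that $\|\theta_i\|\le R_i$ after every correction. The step
has norm $\gamma\|a^i\|\le1$, because $\|a^i\|^2\le\Lambda^2+(H+1)\lambda\le2\Lambda^2$.
If there is no shrink, the estimated norm is at most $R_i-1$, so the true norm is at most
$R_i$. If there is a shrink, the norm lies in $[R_i-2,R_i+1]$ before it and in
$[R_i-3,R_i]$ after it. A shrink is thus the projection onto a ball of radius at least
$R_i-3$ about the origin. It cannot increase the distance to any point of that ball.

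Consider level $i\ge1$ between two of its restarts. In this period $s_{i-1}$, $s_i$ and
$\theta_{i-1}$ are fixed. Let $\theta^*(t)$ be given by Lemma~\ref{lem:transfer} for level
$i-1$. At a correction at time $t$ we have $\sigma(G_{i-1}-G_i)>3\eta$, so
$\sigma\ip{\theta^*(t)-\theta_i}{a^i(t)}>2\eta$.

Split the corrections greedily into \emph{runs}. A run that starts at time $t_0$ continues
as long as $\|\theta^*(t)-\theta^*(t_0)\|\le\eta/(2\Lambda)$. By
Lemma~\ref{lem:transfer}(c), applied to the starting times, the number of runs is at most
\[
1+(4R^2+2)\cdot4\Lambda^2/\eta^2\le20(R\Lambda/\eta)^2.
\]
Within a run we use the perceptron argument. We have
$\sigma\ip{\theta^*(t_0)-\theta_i}{a^i(t)}\ge\eta$, so each step decreases
$\|\theta_i-\theta^*(t_0)\|^2$ by at least
$2\gamma\eta-2\gamma^2\Lambda^2=\eta^2/(2\Lambda^2)$. Shrinking does not increase this
quantity, by Lemma~\ref{lem:transfer}(b). It starts at no more than $4R^2$, so a run has
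at most $8(R\Lambda/\eta)^2$ corrections. The total is at most
$160(R\Lambda/\eta)^4<K$.
\end{proof}

\subsection{Wrapping Up the Proof}\label{app:wrap}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemmas~\ref{lem:carry}--\ref{lem:mistakes}, with probability at least $1-\delta$ all
estimates are accurate and every operation ends in a report. At a report all tests pass,
so $|G_H(t)-G_0(t)|\le(5H+2)\eta\le\eps$, and $G_0(t)=F_t$. The sketch stores $(H+1)B$
probes and $O(K)$ further bits per level. Each of $H$, $K$, $1/\xi$ and $\log(1/\beta)$ is
$\poly(1/\eps,\log(TV/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
Let $\kappa=\kappa_f(\eps/2)\ge1$. Put $g(0)=0$ and
\[
g(\Delta)=\kappa\Delta\min_{1\le y\le\Delta}\frac{f(y)}y,\qquad
\tilde f(v)=\min_{0\le u\le v}\bigl(f(u)+g(v-u)\bigr).
\]
Then $g\le\kappa f$, and $g(\Delta)/\Delta$ is nonincreasing, so $g$ is subadditive. It is
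nondecreasing because
$g(\Delta+1)=\min\{\frac{\Delta+1}{\Delta}g(\Delta),\kappa f(\Delta+1)\}\ge g(\Delta)$.
Monotonicity of $f$ and $g$ makes $\tilde f$ nondecreasing, and subadditivity gives
$\tilde f(v+\Delta)-\tilde f(v)\le g(\Delta)$.

Taking $u=v$ shows $\tilde f\le f$. If $f(u)<(1-\eps/2)f(v)$, then \eqref{eq:kappa} gives
$g(v-u)\ge f(v)$. Hence $(1-\eps/2)f\le\tilde f\le f$, and it suffices to track
$\tilde f$ with prefix-max error $\eps/2$.

Under the promise $\sum_x\tilde f(v_x)\le M$ we have $\sum_xg(v_x)\le2\kappa M$. Apply
Proposition~\ref{prop:core} to $\tilde f/(2\kappa M)$ and $g/(2\kappa M)$, with accuracy
$\eps/(32\kappa)$. This tracks $\tilde f$ with additive error $\eps M/16$.
Lemma~\ref{lem:scale} now gives the theorem. It uses $O(\log(\kappa nV))$ scales, because
$f(V)\le\kappa Vf(1)$ by \eqref{eq:kappa}.
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

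Let $s\ge1$ denote the size of a sketch in bits.

\subsection{Repeated Set Disjointness}

\begin{lemma}\label{lem:disj}
Let $1\le y\le\Delta\le v\le V$ satisfy $f(v-\Delta)<(1-4\eps)f(v)$, and let
$r=\lceil\Delta/y\rceil$. Suppose that $N\le n$, $Nf(y)\le f(v)$ and $(2r+1)N\le T$. Then
\eqref{eq:pm} with $\delta\le1/3$ requires $s=\Omega(N/r)$.
\end{lemma}
\begin{proof}
Alice and Bob hold sets $X,X'\subseteq[N]$ with $|X\cap X'|\le1$. Deciding whether they
intersect, with error $1/3$ and any number of rounds, takes at least $cN$ bits of
communication for an absolute constant $c>0$ \cite{Raz}. We may assume that $N$ is large.

Write $\Delta=y_1+\dots+y_r$ with $1\le y_j\le y$. In round $j$, Alice adds $y_j$ to every
key of $X$, and Bob then resets every key of $[N]\setminus X'$. They pass the sketch back
and forth. At the end the common key, if there is one, has value $\Delta$, and all other
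keys have value zero.

For each $x\in X'$, Bob continues a separate copy of the final state. He resets all other
keys and, if $v>\Delta$, adds $v-\Delta$ to $x$. The statistic is now $f(v)$ if $x\in X$,
and $f(v-\Delta)$ otherwise. Each of these streams is non-adaptive and has length at most
$(2r+1)N$. Its prefix maximum is at most $Nf(y)+f(v)\le2f(v)$. So, with probability at
least $2/3$, the estimate is at least $(1-2\eps)f(v)$ exactly when $x\in X$. Running
$O(1)$ independent sketches and taking a majority lowers the error for each $x$ to a small
constant $\beta$.

With probability at least $9/10-\beta$, Bob accepts at most $10\beta N+1$ keys, including
the common key if there is one. If his list is that short he sends it, and Alice checks
whether it meets $X$. For small $\beta$ and large $N$, this message takes at most $cN/2$
bits. Thus $O(rs)+cN/2\ge cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbf}]
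The bound is trivial if $T<3V$. Otherwise take $(y,\Delta,v)$ attaining
$\kappa_f(4\eps)$, and apply Lemma~\ref{lem:disj} with
$N=\min\{\lfloor f(v)/f(y)\rfloor,\,n,\,\lfloor T/(3V)\rfloor\}$. The claim follows from
$r\le\min\{2\Delta/y,V\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Theorem~\ref{thm:relu} shows that (ii) implies (iii), and (iii) clearly implies (i).
Assume (i), so that $s\le(\eps^{-1}\log_2(nTV))^c$ for some constant $c$. For $\eps<1/4$
let $L=\lceil V/\eps\rceil$ and $n=T=L^C$. Then $s\le(2C+1)^cL^{2c}$, whereas $n/V$ and
$T/V^2$ are at least $L^{C-2}$. If the constant $C$ is large enough, the minimum in
Theorem~\ref{thm:lbf} must therefore be its first term. Hence
$\kappa_f(4\eps)=O(s)=\poly(1/\eps,\log V)$.
\end{proof}

\subsection{Super-linear Moments}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
For the lower bound, use Lemma~\ref{lem:disj} with $y=1$,
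$\Delta=v=\lceil n^{1/p}\rceil$ and $N=n$.

For the upper bound, first assume that $F_t\le M$ at all times. Every value is then at
most $M^{1/p}$, so every weight $d_e$ in use is at most $\bar d=pM^{1-1/p}$. Modify
Algorithm 1 as follows. Fix the rate at $\rho=k/M$. Give each new unit $\Poi(\rho\bar d)$
points with labels uniform in $(0,\bar d]$, and keep them until the key is reset. Count a
point in $|S|$ when its label is at most $d_e$ for its current depth $e$. In place of the
label, store the least depth at which the point counts.

The weights $d_e$ increase with $e$. So a stored point begins to count at an $\Add$, if it
ever does, and then counts for as long as it is stored. Let $\Pi$ now have labels in
$(0,\bar d]$ and last coordinate in $(0,\rho]$. Lemma~\ref{lem:post}, with the same proof,
applies both to the counted region and to the stored region. The counted region has
measure $\rho F_t\le k$. As in \eqref{eq:good}, the error is at most $9\eta M\le\eps M$ at
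all times, except with probability $\delta$. By H\"older's inequality, the stored region
has measure
\[
\rho\bar d\sum_xv_x\le\rho\bar d\,n^{1-1/p}M^{1/p}=pk\,n^{1-1/p}.
\]
The same tail bound and union bound show that at most $3pk\,n^{1-1/p}$ points are ever
stored, except with probability $\delta$. We abort if this number is exceeded.
Lemma~\ref{lem:scale} removes the promise at the cost of a factor $O(\log(nV))$.
\end{proof}

\subsection{Accuracy and Confidence}

\begin{proof}[Proof of Theorem~\ref{thm:lbeps}]
We may assume that $T$ is large, since otherwise the hypothesis makes the bound $O(1)$.
Only the values $0$ and $1$ will occur, so we may take $f(1)=1$. Let
\[
m=\Bigl\lfloor\frac{\ln(T/\delta)}{576\,\eps^2}\Bigr\rfloor,\qquad
q=\Bigl\lfloor\frac{\min\{n,\sqrt T\}}{m}\Bigr\rfloor\ge256\min\{n,T\}^{1/4}.
\]
Then $\eps m\ge1$. We show that $s>\frac m2\log_2q-m-1$. Suppose not.

The keys are the pairs in $[m]\times[q]$. The stream consists of
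$\lfloor\sqrt T/3\rfloor$ independent phases. A phase inserts a uniformly random set $X$
that has one key in each of the $m$ rows. It then resets every key outside an independent,
uniformly random set $W$, at which point the statistic is $|X\cap W|$. Finally it resets
the keys of $X$. A phase has at most $3\sqrt T$ operations, and the prefix maximum is at
most $m$.

Condition on the earlier phases, and fix the coins that the sketch uses for the insertions
and for the resets of this phase. The state after the insertions partitions the $q^m$ sets
$X$ into at most $2^s$ classes. Draw $X'$ uniformly from the class of $X$. Then $X'$ is
also uniform, and the sketch gives the same estimate for $(X,W)$ as for $(X',W)$. At most
$2^mq^{m/2}$ sets agree with a given $X$ in at least $m/2$ rows. So $X'$ is such a set
with probability at most $2^s2^mq^{-m/2}\le1/2$.

Suppose that $X$ and $X'$ differ in $d\ge m/2$ rows. Then $|X\cap W|-|X'\cap W|+d$ is
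binomial with parameters $(2d,1/2)$. For every integer $0\le a\le d/4$, such a variable is
at least $d+a$ with probability at least $\frac1{15}e^{-8a^2/d}$
\cite[Proposition 7.3.2]{MV}. Take $a=\lfloor2\eps m\rfloor+1$, so that
$a\le3\eps m\le d/4$. The two statistics then differ by more than $2\eps m$ with
probability at least $\frac1{15}e^{-144\eps^2m}\ge\frac1{15}(\delta/T)^{1/4}$. When they
do, the common estimate is wrong for one of them.

By symmetry, each phase fails with conditional probability at least
$\frac1{60}(\delta/T)^{1/4}$. All phases succeed with probability at most
$\exp(-(\delta T)^{1/4}/240)\le e^{-2\delta}<1-\delta$. Some fixed stream therefore
violates the guarantee.
\end{proof}

\section{From Additive to Prefix-Max Error}\label{app:scale}

We run one sketch per scale, as was done for the sum in \cite{CGNS}.

\begin{lemma}\label{lem:scale}
Let $J=\lceil\log_2(nf(V)/f(1))\rceil+1$ and $M_j=2^jf(1)$. Suppose that for each
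$0\le j<J$ there is a sketch $\mathcal A_j$ that never uses more than $s$ bits. Suppose
also that, against any adversary that keeps $F_t\le M_j$, it has error at most
$\eps M_j/8$ at all times with probability at least $1-\delta/J$. Then there is a robust
sketch of $O(Js)$ bits satisfying \eqref{eq:pm}.
\end{lemma}
\begin{proof}
Run the sketches independently. After each operation, scan the surviving sketches from the
largest scale downward. As soon as some $\mathcal A_{j+1}$ reports more than $M_j/2$,
retire $\mathcal A_0,\dots,\mathcal A_j$ permanently. Report the estimate of the smallest
survivor.

For each $\mathcal A_j$, regard the other sketches as part of the adversary, and stop that
adversary just before $F_t$ first exceeds $M_j$. With probability at least $1-\delta$,
every $\mathcal A_j$ is accurate for as long as $F_t^*\le M_j$. This inequality always
holds for $j=J-1$. If $\mathcal A_{j+1}$ is accurate, its error is at most $M_j/4$. So if
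$\mathcal A_j$ survives time $t$, then $F_t\le3M_j/4$. By induction on time, and downward
on $j$, all survivors are accurate. If $\mathcal A_{j+1}$ retires $\mathcal A_j$ at time
$t$, then $F_t>M_j/4=M_{j+1}/8$. Also $M_0\le F_t^*$ whenever $F_t^*>0$. The smallest
survivor thus has $M_j\le8F_t^*$, and its error is at most $\eps F^*_t$.
\end{proof}

\end{document}
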